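\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ord}{{\cal O}}
\newcommand{\sord}{\widetilde{\cal O}}
\newcommand{\CC}{{\bf CC}}
\newcommand{\NC}{{\bf NC}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{{\cal F}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Internal Diffusion-Limited Aggregation:\\
Prediction is in NC on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Moore and Machta showed that predicting an internal DLA cluster from
the paths of its particles is $\CC$-complete. On numerical evidence,
they raised the possibility that the problem is nevertheless in $\NC$
on average. We prove that it is, in every dimension $d\ge2$. Given $n$
independent random walks, a deterministic parallel algorithm finds the
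exact sticking point of every particle in polylogarithmic time, using
polynomially many processors. It never gives a wrong answer, and the
probability that it reports failure is smaller than any inverse power
of $n$.

\hspace*{0.25in} The algorithm cuts the history of the cluster into
blocks, runs them side by side, and repeatedly lengthens them. Its
analysis rests on a bound for the rate at which the differences between
two clusters annihilate when both are driven by the same walks.

\hspace*{0.25in} In two and three dimensions, a randomized version
keeps the polylogarithmic running time while doing an amount of work
nearly linear in the size of the input.
\end{abstract}

\section{Introduction}

In internal diffusion-limited aggregation (DLA), particles are released
one after another from the origin of $\Z^d$, and each walks at random
until it finds a vacant site, where it sticks \cite{meakin,diaconis}.
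The cluster is asymptotically a ball \cite{lbg}, and for $d\ge2$ its
boundary stays within a logarithmic distance of a sphere
\cite{jls1,jls2,ag1,ag2}. Its outline is therefore easy to predict. The
site at which a particular particle sticks is another matter, since a
change to one early walk can displace a long chain of later particles.

Moore and Machta \cite{mm} asked how fast a parallel computer can find
the cluster when the paths are given. They proved that on the square
lattice this problem is complete for the class $\CC$ of comparator
circuits \cite{mayr}, which is believed not to be contained in $\NC$
\cite{cook}, and that on a line it is in $\NC$. They also introduced a
relaxation algorithm, which guesses a spherical cluster and then
removes its defects. They bounded its running time by $n$ times a
power of $\log n$. On random paths in the plane, however, the number
of steps they measured was consistent both with $n^{0.18}$ and with
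$\log^{1.6}n$. This left open whether internal DLA can be predicted in
$\NC$ on average.

More is known about generating a random cluster with the right
distribution. Ref.~\cite{mm} does this in parallel time
$\ord(n^{1/d}\log n)$. Friedrich and Levine \cite{friedrich} gave a
serial method with an observed running time of about $n^{1.5}$ in the
plane, and Bringmann, Kuhn, Panagiotou, Peter and Thomas
\cite{bringmann} gave one that provably takes time $\ord(n\log^2n)$.
These methods gain their speed by rearranging the random steps or by
skipping over them, so they do not tell us what a given list of paths
will do. Greedy matching, another $\CC$-complete problem, can be solved
in polylogarithmic time when the edges come in uniformly random order
\cite{bfs}, but the order in which walks visit sites is far from
uniform. We know of no earlier subpolynomial bound on the average
parallel time needed to predict internal DLA in any dimension $d\ge2$.

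Here we prove a polylogarithmic bound in all of these dimensions. The
idea is to restart the process from approximate clusters at many times
at once. An approximate cluster has extra sites and missing sites.
As it grows, these move like random walkers and annihilate in pairs. We
show that if the two kinds are locally balanced, their density falls by
a constant factor while the radius grows by about the reciprocal of
that density. Over such a stretch each of them meets only
polylogarithmically many others, which lets us recompute the stretch
quickly. We can also restore the balance without knowing the true
cluster. After $\ord(\log n)$ repetitions, the approximation is exact.

Several of our tools come from elsewhere. Following a whole cascade of
displaced particles in one parallel step is the idea behind the pebble
and hole sweeps of Ref.~\cite{mm}, where the analogy with two-species
annihilation \cite{bramson} is also drawn. Summing a harmonic function
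over the cluster to get a martingale is the method of Jerison, Levine
and Sheffield \cite{jls1}, and correcting a guess obtained from
potential theory is the strategy of Ref.~\cite{friedrich}. Running time
blocks side by side resembles the parareal method for differential
equations \cite{lions}. Our tokens are second-class particles
\cite{liggett}, and we use random priorities to shorten chains of
dependence as in Refs.~\cite{nguyen,bfs}.

Section~\ref{secproblem} states the result, and Section~\ref{secround}
collects facts about the shape of the cluster and about random walks.
Section~\ref{secann} bounds the rate of annihilation, and
Section~\ref{secrepair} shows how to recompute a stretch of history.
These are combined into the algorithm in Section~\ref{secalg}.
Section~\ref{secwork} reduces the number of processors, and
Section~\ref{secconc} concludes. Two standard random walk estimates are
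proved in the Appendix.

\section{Prediction on random inputs}
\label{secproblem}

Fix $d\ge2$, and let $X_1,\ldots,X_n$ be independent simple random
walks from the origin of $\Z^d$. For a finite set $S$, let $\ex_t(S)$
be the first site of $X_t$ outside $S$. The {\em flow} from $S$ at time
$s$ is the sequence
\[ S_s=S,\qquad S_t=S_{t-1}\cup\{\ex_t(S_{t-1})\}\quad(t>s), \]
and the added sites are its {\em sticking points}. The internal DLA
cluster $A_t$ is the flow from the empty set at time $0$. We write
$\xi_t=\ex_t(A_{t-1})$ for its sticking points. Note that
\begin{equation}
E\subseteq S\quad\Longrightarrow\quad
\ex_t(E)\in S\cup\{\ex_t(S)\},
\label{mono}
\end{equation}
so flows preserve inclusion.

Our model of computation is a parallel random access machine (PRAM)
with concurrent reads and writes. Put $L=\lceil\ln n\rceil$. The input
consists of the first $T=2\lceil n^{2/d}\rceil L^2$ steps of each walk.
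We will see that this is almost always enough for every particle to
stick, so any further steps can be ignored. Call a quantity {\em
negligible} if it is $\ord(n^{-\gamma})$ for every $\gamma$.

\begin{theorem}
For each $d\ge2$ there is a deterministic PRAM algorithm with
polynomially many processors which, on every input, runs in time
$\ord(\log^{11d+24}n)$ and either outputs the correct sticking points
$\xi_1,\ldots,\xi_n$ or reports failure. When the paths are independent
simple random walks, the probability of failure is negligible.
\label{main}
\end{theorem}

After a failure we can add the particles one at a time. This takes
polynomial time, and so contributes a negligible amount to the average.

\begin{corollary}
Internal DLA on $\Z^d$ can be predicted from its paths, without error,
in polylogarithmic average time with polynomially many processors.
\end{corollary}

In what follows $n$ is large, and $\F_t$ is the $\sigma$-field of
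$X_1,\ldots,X_t$. We treat the walks as infinite until the end of
Section~\ref{secalg}. An event holds {\em with overwhelming
probability} (w.o.p.) if its complement has negligible probability. All
such bounds will be uniform in the times, sites and scales involved, so
we may intersect polynomially many of these events. The positive
constants $c$ and $C$ may change from line to line. They depend only on
$d$, and on the constant $K$ in statements that have one.

\section{Round clusters and harmonic measure}
\label{secround}

Let $B(x,\rho)$ be the set of sites at Euclidean distance less than
$\rho$ from $x$, and let $B(\rho)=B(0,\rho)$. With $\omega_d$ the
volume of the unit ball, we convert between times and radii
by\footnote{The algorithm uses a rational number within $n^{-2}$ of
$\omega_d$. This changes each $r_t$ by $o(1)$ and affects none of the
estimates. All geometric tests then compare algebraic numbers of
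bounded degree with $\ord(\log n)$-bit descriptions.}
\[ r_t=(t/\omega_d)^{1/d},\qquad
   t(\rho)=\min(n,\lfloor\omega_d\rho^d\rfloor). \]
We write $f(S)=\sum_{x\in S}f(x)$. The algorithm works in levels
$k=0,1,\ldots$, with parameters
\[ w=2L^3,\qquad \Lambda=L^{5d},\qquad a_k=2^kL^5,\qquad
   \ell_k=\Lambda L^{d+10}a_k^{d-1}. \]
The {\em blocks} of level $k$ are the nonempty intervals
$(t(j\ell_k),t((j+1)\ell_k)]$ for $j\ge0$. When the level is fixed we
write $a=a_k$ and $\ell=\ell_k$, and assume that $\ell\le r_n$.

A set $S$ is {\em $u$-round} at time $t$ if
$B(r_t-u)\subseteq S\subseteq B(r_t+u)$. Two $w$-round sets can differ
only in the shell $\Sigma_t=B(r_t+w)\setminus B(r_t-w)$.

Jerison, Levine and Sheffield proved that for each $\gamma$ there is a
$C_\gamma$ such that, for large $n$, with probability at least
$1-n^{-\gamma}$ the cluster $A_t$ is $(C_\gamma\log n)$-round at every
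time $t\le n$. This is Theorem~1 of Ref.~\cite{jls1} for $d=2$ and of
Ref.~\cite{jls2} for $d\ge3$, in the form reached in their proofs,
which exclude early and late points up to time $n$. Hence
\begin{equation}
\mbox{w.o.p., $A_t$ is $L^2$-round at every time $t\le n$.}
\label{jls}
\end{equation}
This carries over to flows from other sets.

\begin{lemma}
Fix $s\le n$ and $0\le u\le w$. On an event of overwhelming probability
that is independent of $\F_s$, the flow from every set that is
$u$-round at time $s$ is $(u+3L^2)$-round at all times $s\le t\le n$.
\label{round}
\end{lemma}

\begin{proof}
Since flows preserve inclusion, we need only consider the flows from
$B(r_s\pm u)$, and these are independent of $\F_s$. Let $s^+$ be the
least integer with $r_{s^+}\ge r_s+u+L^2$. Let $s^-$ be the greatest
with $r_{s^-}\le r_s-u-L^2$, or $0$ if there is none. Grow clusters
$A^\pm$ of sizes $s^\pm$ using new walks. By (\ref{jls}), w.o.p.\
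$A^-\subseteq B(r_s-u)$ and $B(r_s+u)\subseteq A^+$. The flow from
$A^\pm$ at time $s$ has, at time $t$, the law of an internal DLA
cluster of size $t-s+s^\pm\le3n$. By concavity of $r_t$,
\[ |r_{t-s+s^\pm}-r_t|\le|r_{s^\pm}-r_s|\le u+L^2+C. \]
A second use of (\ref{jls}), which holds equally for $t\le3n$, finishes
the proof. \qed
\end{proof}

Say that $D$ is {\em $(a,N)$-sparse} if every point of $D$ has at most
$N$ points of $D$ within distance $a$. Suppose such a set lies in a
spherical shell of thickness at most $2a$. Covering the shell with
balls of radius $a/2$ gives $|D\cap B(z,u)|\le CN(1+u/a)^{d-1}$ for all
$z$ and $u>0$. Summing over dyadic distances, we get
\begin{equation}
\sum_{x\in D,\ |x-z|\ge u}|x-z|^{-d}
\le CN\bigl(u^{-d}+a^{1-d}u^{-1}\bigr).
\label{tail}
\end{equation}

Let $G_\rho(x,y)$ be the expected number of visits to $y$ by a walk
from $x$ before it leaves $B(\rho)$, and put $\delta(x)=\rho+1-|x|$.
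The next lemma is proved in the Appendix.

\begin{lemma}
Let $x,y\in B(\rho)$.
{\rm(a)} A walk from $x$ reaches distance $m$ from $x$ by the time it
leaves $B(\rho)$ with probability at most $C\delta(x)/m$.
{\rm(b)} $G_\rho(x,y)\le C\delta(x)\delta(y)/(1+|x-y|)^d$.
\label{green}
\end{lemma}

Consider a shell of unit thickness within distance $Cw$ of the boundary
of $B(\rho)$. By (b) and (\ref{tail}), a walk started in this shell,
and hence one started anywhere, visits it at most $Cw^2$ times on
average before leaving $B(\rho)$. Applying Markov's inequality $L^2$
times in succession shows that
\begin{equation}
\mbox{w.o.p., the number of these visits is at most $Cw^2L^2$.}
\label{visits}
\end{equation}

We also use the Harnack inequality and the difference estimate
\cite[Section~6.3]{ll}. If $f\ge0$ is discrete harmonic on $B(x,m)$,
with $m$ large, and $|y-x|\le m/2$, then
\begin{equation}
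f(y)\ge cf(x)\qquad\mbox{and}\qquad
|f(y)-f(x)|\le Cf(x)\,|y-x|/m.
\label{harnack}
\end{equation}

A {\em patch function} of radius $\rho\ge a$ is a function
\[ g(x)=\Pr(\mbox{the first site outside $B(\rho)$ of a walk from $x$
   lies in $Q$}), \]
where $Q$ is a subset of the outer boundary of $B(\rho)$ with diameter
at most $6a$. It takes values in $[0,1]$ and is harmonic on $B(\rho)$.
Since $|Q|\le Ca^{d-1}$, decomposing at the last step and using
Lemma~\ref{green}(b) gives, for $x\in B(\rho)$,
\begin{equation}
g(x)\le\frac{Ca^{d-1}\delta(x)}{\mathrm{dist}(x,Q)^d}
     \le C\Bigl(\frac{a}{\delta(x)}\Bigr)^{d-1}.
\label{patch}
\end{equation}
If $D\subseteq B(\rho)$ is $(a,N)$-sparse and lies in a shell of
thickness at most $2a$ about the origin, then
\begin{equation}
g(D)\le CN.
\label{mass}
\end{equation}
To see this, let $u=\max_D\delta$. If $u>10a$, all of $D$ is at
distance at least $cu$ from $Q$, and we combine (\ref{patch}) with
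(\ref{tail}). Otherwise we do the same for the points farther than $a$
from $Q$, and use $g\le1$ for the remaining $CN$ points.

Finally, for $x\in\Sigma_t$ let $g_{t,x}$ be the patch function of
radius $r_t+w$ for which $Q$ consists of the boundary sites in
$B(x,3a)$. Since $w/a\le2/L^2$, Lemma~\ref{green}(a) gives
\begin{equation}
g_{t,x}(y)\ge1/2\qquad\mbox{for $y\in\Sigma_t$ with $|y-x|\le2a$.}
\label{local}
\end{equation}

\section{Discrepancies and their annihilation}
\label{secann}

\subsection{How discrepancies move}

Let $S_t$ be a second flow, driven by the same walks as $A_t$. We call
the sites of $D_t=A_t\sd S_t$ {\em discrepancies}. Those in $A_t$ are
{\em red} and those in $S_t$ are {\em blue}.

Let $x=\ex_t(A_{t-1}\cap S_{t-1})$. If $x$ belongs to neither cluster,
both gain it and $D_t=D_{t-1}$. Otherwise $x$ is a discrepancy. The
cluster that lacks $x$ gains it, and the walk continues until it leaves
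the other cluster at a site $y$. If $y\notin D_{t-1}$, the discrepancy
has moved from $x$ to $y$. If $y\in D_{t-1}$, then $y$ has the opposite
color and both discrepancies vanish. We call this an {\em annihilation
at $y$}. If $g$ is harmonic on both clusters, then
\begin{equation}
\E[\,g(y)\mid\F_{t-1},x\,]=g(x).
\label{step}
\end{equation}
The same description applies to any two flows. Its first consequence is
that discrepancies do not concentrate.

\begin{lemma}
Let $S_s$ be $\F_s$-measurable, let $s'\ge s$, and let $g$ be a patch
function of radius $\rho$. The probability that both flows stay in
$B(\rho)$ through time $s'$ and $g(D_{s'})>2g(D_s)+L^2$ is at most
$2^{-L^2}$, even conditionally on $\F_s$.
\label{growth}
\end{lemma}

\begin{proof}
Stop the product $\Pi_t=\prod_{x\in D_t}(1+g(x))$ when a flow leaves
$B(\rho)$. It is a supermartingale by (\ref{step}), since an
annihilation leaves a smaller product than a move would. Now use
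$2^{g(D_t)}\le\Pi_t\le4^{g(D_t)}$ and Markov's inequality. \qed
\end{proof}

The second consequence is that when discrepancies are sparse, the
sticking points of one cluster tell us the harmonic sums of the other.
Here we allow the second cluster to be restarted.

\begin{lemma}
Suppose $S_t$ is adapted to $\F_t$ and follows the flow, except that it
may be replaced by another set at the times $t(j\ell)$. Put
$\tilde\xi_t=\ex_t(S_{t-1})$. Fix $s<s'$, a constant $K$, and a patch
function $g$ of radius at least $r_{s'}+w$. Conditionally on $\F_s$,
the following holds w.o.p. If $A_t$ and $S_t$ are $w$-round and $D_t$
is $(a,K\Lambda)$-sparse for all $s\le t<s'$, then
\[ \Bigl|\sum_{s<t\le s'}\bigl(g(\xi_t)-g(\tilde\xi_t)\bigr)\Bigr|
   \le C\Lambda L^{-5/2}. \]
\label{mart}
\end{lemma}

\begin{proof}
Let $M_t$ be the partial sums, stopped at $s'$ or when the hypothesis
first fails. Each increment is $0$ or $\pm(g(y)-g(x))$, so $M_t$ is a
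martingale by (\ref{step}). Let $v_t$ be the conditional variance of
its $t$'th increment.

The restarts cut $(s,s']$ into pieces. For a piece ending at time
$t_1$, let $\beta$ be the maximum of $g$ on $B(r_{t_1}+w+1)$, and put
\[ \Psi_t=\sum_{x\in D_t}g(x)\bigl(\beta-g(x)\bigr), \]
where $D_{t_1}$ is taken before the restart. All terms are nonnegative
up to the stopping time. By (\ref{step}), a move from $x$ lowers the
expectation of $\Psi$ by the variance of $g(y)$, and annihilations only
lower it further. Thus $\E[\Psi_t\mid\F_{t-1}]\le\Psi_{t-1}-v_t$. From
any time $t$ before we stop, the expected sum of the variances over the
rest of the piece is therefore at most
$\Psi_t\le\beta g(D_t)\le C\beta\Lambda$, by (\ref{mass}).

For the $i$'th piece from the end, (\ref{patch}) gives $\beta\le C/i$.
So from any time onward, the conditional variance of the remaining
change in $M$ is at most $\sigma^2=C\Lambda L$. By Doob's inequality,
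after any stopping time $M$ moves a further distance $2\sigma$ with
probability at most $1/4$. Its increments are at most $1$, so it
exceeds $L^2(2\sigma+1)$ in absolute value with probability at most
$4^{-L^2}$. Since $\sqrt\Lambda\ge L^5$, this threshold is at most
$C\Lambda L^{-5/2}$. \qed
\end{proof}

\subsection{Collisions}

We now show that nearby discrepancies of opposite colors have a fair
chance of annihilating. We know nothing about the boundary of the
cluster on scales below $w$. What we use instead is that two
independent walks with comparable exit distributions often exit at the
same site, whatever the boundary looks like. Put
\[ \eps=a^{2-d}/(\Lambda L^{d+7}). \]

\begin{lemma}
Let $r_\tau\ge\ell$ and $\tau'=t(r_\tau+100a)<n$, and let $h$ be a
patch function of radius at least $r_\tau+\ell/3$. Condition on
$\F_\tau$. Suppose that $A_\tau$ and $S_\tau$ are $w$-round, that
$D_\tau$ is $(a,K\Lambda)$-sparse, and that every point of
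$D^*\subseteq D_\tau$ has both a red and a blue site within distance
$6a$. Then, up to a negligible additive error,
\[ \E\,h(D_{\tau'})\le h(D_\tau)-2\eps\,h(D^*). \]
\label{collide}
\end{lemma}

\begin{proof}
{\em Thinning.} Go through $D^*$ in decreasing order of $h$, keeping a
point if it is at distance at least $La$ from all those already kept.
Each point of $D^*$ is within $La$ of a kept point where $h$ is at
least as large. So the set $Z$ of kept points satisfies
\begin{equation}
h(D^*)\le C\Lambda L^{d-1}h(Z).
\label{thin}
\end{equation}
For each $z\in Z$ choose one red and one blue site within distance
$6a$. Let $I_t$, $A'_t$ and $S'_t$ be the flows from
$I_\tau=A_\tau\cap S_\tau$, from $I_\tau$ plus the chosen red sites,
and from $I_\tau$ plus the chosen blue sites. Put $D'_t=A'_t\sd S'_t$.
By Lemma~\ref{round}, w.o.p.\ all five flows stay $2w$-round, so that
$h$ is harmonic on them through time $\tau'$. Since $0\le h\le1$, the
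exceptional event changes the expectations below by negligible amounts,
which we omit.

The sum of $h$ over any one of these flows has expected increment
$h(0)$ at each step. Moreover $h(D_t)=h(A_t)+h(S_t)-2h(A_t\cap S_t)$,
and similarly for $D'_t$. We have $A_t\cap S_t\supseteq A'_t\cap S'_t$,
with equality at time $\tau$. Hence
\begin{equation}
\E\,h(D_{\tau'})-h(D_\tau)\le\E\,h(D'_{\tau'})-h(D'_\tau)
=-2\,\E\sum_y h(y).
\label{drift}
\end{equation}
Here the sum is over the sites of annihilations between $A'$ and $S'$
during $(\tau,\tau']$, and the equality comes from (\ref{step}).

For $z\in Z$ let $W=B(z,\kappa a)$, where $\kappa\ge200$ is a constant
chosen below. These balls are disjoint, and $h\ge c\,h(z)$ on $W$ by
(\ref{harnack}). In view of (\ref{thin}) and (\ref{drift}), it is
enough to prove for each $z$ that
\begin{equation}
\Pr(\mbox{$A'$ and $S'$ have an annihilation in $W$ during
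$(\tau,\tau']$})\ge c\,a^{2-d}L^{-7}.
\label{goal}
\end{equation}

{\em Independent walks.} Put a token on each chosen site $p$, and give
it an independent walk $Y_p$ from $p$. We build the walks $X_t$ out of
these, keeping one token on each site of
$(A'_t\cup S'_t)\setminus I_t$. First run a fresh walk from the origin
until it leaves $I_{t-1}$. If its exit site holds token $p$, continue
with the unused steps of $Y_p$ until the path has left both $A'_{t-1}$
and $S'_{t-1}$. Move the token to the site reached, and discard it if a
token is already there. Complete $X_t$ with fresh steps.

Every step is an unused independent increment, taken from a source
determined by the past. So the $X_t$ have the correct joint law. The
flow $I_t$ depends only on the fresh walks, and is independent of all
the $Y_p$.

Let $p$ and $q$ be the red and blue sites chosen for $z$. Let $\cal I$
be the event that no other token's walk visits $W$ before leaving
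$B(r_{\tau'}+2w)$. Let ${\cal E}_t$ be the event that $Y_p$ and $Y_q$
first leave $I_t$ at the same site, and both stay in $W$ up to and
including that moment.

Suppose the flows are $2w$-round, and that $\cal I$ and ${\cal E}_t$
occur for some $t\in(\tau,\tau']$. Then the moves of the other tokens
have no effect inside $W$. So up to time $t$, as long as there has been
no annihilation in $W$, the sets $A'$ and $S'$ agree with $I$ in $W$
except for one extra site each. By induction on time, these sites hold
the tokens $p$ and $q$, and are the first sites of $Y_p$ and $Y_q$
outside the current $I$. They coincide at time $t$, so an annihilation
has occurred in $W$ by then. The event $\cal I$ is independent of the
family $({\cal E}_t)$, so we may estimate them separately.

{\em Isolation.} A walk that reaches $W$ then spends an expected time
at least $ca^2$ in $B(z,2\kappa a)$ before leaving that ball. By
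Lemma~\ref{green}(b), a walk from another token $x$ spends an expected
time at most $Ca^{d+2}/|x-z|^d$ there before leaving
$B(r_\tau+4\kappa a)$. So it violates $\cal I$ with probability at most
$C(a/|x-z|)^d$. The tokens are $(La/2,2)$-sparse, and (\ref{tail})
shows that these probabilities sum to at most $CL^{-d}$. Thus
$\Pr({\cal I})\ge1/2$.

{\em Meeting.} Condition on the flow $I_t$, and assume that it is
$2w$-round. Choose $m\ge ca/w$ times $t_1<\cdots<t_m\le\tau'$ with
$r_{t_1}\ge r_\tau+50a$ and $10w\le r_{t_{i+1}}-r_{t_i}\le11w$. Let $N$
be the number of the events ${\cal E}_{t_i}$ that occur.

Fix $i$. Let $f_y(x)$ be the probability that a walk from $x$ first
leaves $I_{t_i}$ at $y$, staying in $W$ throughout. This function is
harmonic on $I_{t_i}\cap W\supseteq B(z,40a)$, so $f_y(p)$ and $f_y(q)$
are at least $cf_y(z)$. By Lemma~\ref{green}(a) for the ball
$B(r_{\tau'}+2w)$, we can fix $\kappa$ so that $\sum_yf_y(z)\ge1/2$.
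Roundness leaves at most $Cwa^{d-1}$ possible sites $y$. The
Cauchy--Schwarz inequality now gives
\[ \Pr({\cal E}_{t_i})=\sum_yf_y(p)f_y(q)\ge c\sum_yf_y(z)^2
   \ge\frac{c}{wa^{d-1}}, \]
and therefore $\E N\ge ca^{2-d}/w^2$.

Next suppose that ${\cal E}_{t_i}$ is the first of these events to
occur. This is decided by $Y_p$ and $Y_q$ up to their exits from
$I_{t_i}$, after which they are independent walks from a common site
$y_0$. Any site $y$ at which they could leave $I_{t_{i+j}}$ satisfies
$|y-y_0|\ge5jw$. With $\rho=r_{t_{i+j}}+2w+1$, the conditional
probability of ${\cal E}_{t_{i+j}}$ is thus at most
\[ \max_yG_\rho(y_0,y)\le C\,(jw)\,w/(jw)^d\le C/j. \]
It follows that $\E[N\mid N>0]\le CL$, and so
$\Pr(N>0)\ge ca^{2-d}/(w^2L)$. Since $w=2L^3$, this proves
(\ref{goal}). \qed
\end{proof}

\subsection{Decay of the density}

Annihilation can only thin out a region that contains both colors.
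Condition (iii) below says that the colors start out balanced.

\begin{proposition}
Let $r_s\ge\ell$, and let $S_t$ be the flow from an $\F_s$-measurable
set $S$. Condition on $\F_s$, and suppose that
\begin{itemize}
\item[\rm(i)] $A_s$ and $S$ are $(L^3+L^2)$-round at time $s$;
\item[\rm(ii)] $A_s\sd S$ is $(a,K\Lambda)$-sparse;
\item[\rm(iii)] $|g(A_s)-g(S)|\le K\Lambda/L^2$ for every patch
function $g$ of radius at least $r_s+L^2a$.
\end{itemize}
Then w.o.p., for all $s\le t\le n$, both flows are $w$-round and $D_t$
is $(a,C\Lambda)$-sparse. Moreover, w.o.p.\ $D_t$ is
$(2a,\Lambda)$-sparse whenever $r_t\ge r_s+\ell$.
\label{decay}
\end{proposition}

\begin{proof}
Roundness follows from Lemma~\ref{round}. By (\ref{mass}) and
Lemma~\ref{growth}, w.o.p.\ $g_{t,x}(D_t)\le C\Lambda$ for all $t$ and
all $x\in\Sigma_t$. By (\ref{local}), $D_t$ is then
$(a,C\Lambda)$-sparse.

Lemma~\ref{mart} and (iii) now show that w.o.p.
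\[ |g_{t,x}(A_t)-g_{t,x}(S_t)|\le C\Lambda/L^2 \]
whenever $r_t\ge r_s+L^2a$ and $x\in\Sigma_t$. Call $x\in D_t$ {\em
crowded} if more than $\Lambda/L$ points of $D_t$ lie within distance
$a$ of it. In that case $g_{t,x}(D_t)\ge\Lambda/(2L)$, so each color
contributes at least $\Lambda/(4L)-C\Lambda/L^2$ to this sum. By
(\ref{patch}) and (\ref{tail}), the discrepancies farther than $6a$
from $x$ contribute at most $C\Lambda w/a\le C\Lambda/L^2$. So w.o.p.,
at all these times, every crowded point has both colors within distance
$6a$.

Now fix $t$ with $r_t\ge r_s+\ell$, fix $x\in\Sigma_t$, and put
$h=g_{t,x}$. Define
\[ \tau_0=t(r_s+2L^2a),\qquad \tau_{i+1}=t(r_{\tau_i}+100a),\qquad
   J=L^2/\eps=\Lambda L^{d+9}a^{d-2}. \]
Our choice of $\ell$ makes $r_{\tau_J}\le r_s+\ell/2$. Let ${\cal G}_i$
be the event that at time $\tau_i$ the conclusions of the last two
paragraphs hold. The uncrowded points form an $(a,\Lambda/L)$-sparse
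set, so on ${\cal G}_i$ they contribute at most $\theta=C\Lambda/L$ to
$h(D_{\tau_i})$. If also $h(D_{\tau_i})>2\theta$, we apply
Lemma~\ref{collide} to the set $D^*$ of crowded points and get
\[ \E[\,h(D_{\tau_{i+1}})\mid\F_{\tau_i}]\le(1-\eps)\,h(D_{\tau_i}) \]
up to a negligible error.

Let $H_i$ equal $h(D_{\tau_i})$ if ${\cal G}_j$ holds and
$h(D_{\tau_j})>2\theta$ for every $j\le i$, and let it be $0$
otherwise. Then $H_0\le C\Lambda$. Since $J$ is polynomially bounded,
$\E H_J$ is at most $C\Lambda e^{-L^2}$ plus a negligible term. Thus
w.o.p.\ $H_J=0$. As all the ${\cal G}_i$ hold w.o.p., there is w.o.p.\
some $i\le J$ with $h(D_{\tau_i})\le2\theta$. Applying
Lemma~\ref{growth} from each of the times $\tau_i$, we conclude that
w.o.p.
\[ h(D_t)\le4\theta+L^2\le\Lambda/2. \]
By (\ref{local}), at most $\Lambda$ points of $D_t$ lie within distance
$2a$ of $x$. A union bound over $t$ and $x$ completes the proof. \qed
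\end{proof}

\section{Repairing a history in parallel}
\label{secrepair}

Suppose we know the flow from one set through a block, and want the
flow from a slightly different set. A single added or removed site
starts a cascade that can be followed in logarithmic time. We show
that a sparse family of cascades interacts so little that we can follow
them all in polylogarithmic time.

\begin{proposition}
Let $(s,s']$ be a block with $s>0$. Condition on $\F_s$, and let $S$
and $S'$ be $w$-round at time $s$, with $S\sd S'$
$(a,K\Lambda)$-sparse. Suppose we are given these sets, the walks, the
sticking points in $(s,s']$ of the flow from $S$, and a uniformly
random ordering of the sites of $\Sigma_s$ that is independent of the
walks. Then a PRAM with polynomially many processors w.o.p.\ finds the
sticking points in $(s,s']$ of the flow from $S'$ in time
$\ord(\Lambda^2L^{d+23})$.
\label{repair}
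\end{proposition}

\begin{proof}
Passing through $S\cup S'$, we may assume that sites are only added or
only removed. Call the smaller set $I$, and list the extra sites of the
larger one as $x_1,\ldots,x_m$ in the given order. Let $I^j_t$ be the
flow from $I\cup\{x_1,\ldots,x_j\}$. W.o.p.\ all these flows are
$2w$-round. The set $I^j_t\setminus I^{j-1}_t$ consists of a single
site $y_j(t)$, which we call the position of token $j$. We know either
$I^0$ or $I^m$, so it suffices to find all the $y_j(t)$.

{\em The iteration.} Given sets $E_t$ and a site $x$, define the {\em
track} of $x$ by $y(s)=x$ and the following rule, in which $y$ stands
for $y(t-1)$:
\begin{equation}
y(t)=\begin{cases}
\ex_t(E_{t-1}\cup\{y\})&\mbox{if }\ex_t(E_{t-1}\setminus\{y\})=y,\\
y&\mbox{otherwise.}
\end{cases}
\label{rule}
\end{equation}
The track of $x_j$ in either $I^{j-1}$ or $I^j$ is $y_j$. Each step of
(\ref{rule}) is a map on polynomially many sites, so a whole track can
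be found in time $\ord(L)$ by composing these maps in a binary tree.

In each round we compute, for all $j$ at once, the track $\hat y_j$ of
$x_j$ in
\[ E^j_t=\begin{cases}
I^0_t\cup\{\hat y_i(t):i<j\}&\mbox{when adding,}\\
I^m_t\setminus\{\hat y_i(t):i>j\}&\mbox{when removing.}
\end{cases} \]
The tracks on the right are those of the previous round. In the first
round they are omitted.

Suppose that $P_t\subseteq E_t\subseteq P'_t$ for two flows $P$ and
$P'$. Then a track that starts in $P'_s\setminus P_s$ stays in
$P'_t\setminus P_t$. Indeed, it stays in $P'_t$ by (\ref{mono}). If it
does not move at step $t$, then $y\ne\ex_t(P_{t-1})$, so $y\notin P_t$.
If it moves, its new site is outside $P_{t-1}$ and is first visited
after $y$, so this site is not in $P_t$ either. By induction on the
rounds, it follows that
\begin{equation}
I^0_t\subseteq E^j_t\subseteq I^{j-1}_t\ \mbox{ when adding,}\qquad
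I^j_t\subseteq E^j_t\subseteq I^m_t\ \mbox{ when removing.}
\label{sandwich}
\end{equation}

{\em Dependence between tokens.} At step $t$, let $\sigma_j$ be the
time at which $X_t$ leaves $I^j_{t-1}$, so that
$\sigma_0\le\cdots\le\sigma_m$. Token $j$ moves exactly when
$\sigma_{j-1}<\sigma_j$. Its {\em segment} $X_t[\sigma_{j-1},\sigma_j]$
then leads from $y_j(t-1)$ to $y_j(t)$. Join $i$ and $j$ by an edge if,
at some step $t$, the segment of one contains the position of the other
at time $t-1$. In particular, consecutive moving tokens at the same
step are joined.

We claim that $\hat y_j=y_j$ in a given round if the previous round was
correct for all the other tokens reachable from $j$ along decreasing
paths (when adding) or increasing paths (when removing). To prove it,
assume that $\hat y_j(t-1)=y_j(t-1)=y$, write $E=E^j_{t-1}$, and
consider step $t$.

Suppose first that we are adding. If $j$ does not move, $X_t$ leaves
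$I^{j-1}_{t-1}\supseteq E$ before visiting $y$, so $\hat y_j$ does not
move either. If $j$ moves, consider any position $y_i(t-1)$ with $i<j$
that $X_t$ visits before $\sigma_j$. The visit comes no earlier than
$\sigma_{i-1}$. So either $i$ moves, or the visit lies in the segment
of a moving token $i'$ with $i<i'\le j$. In both cases a decreasing
path leads from $j$ to $i$, and hence $y_i(t-1)\in E$. Together with
(\ref{sandwich}), this shows that $E$ and $I^{j-1}_{t-1}$ agree along
$X_t$ up to time $\sigma_j$. So (\ref{rule}) gives $y_j(t)$.

Now suppose that we are removing. If $j$ moves, so does $\hat y_j$,
since $E\supseteq I^j_{t-1}$. The site $y_j(t)$ is either outside
$I^m_{t-1}$ or is the position of the next moving token, a later
neighbor of $j$. Either way it is outside $E$, and $\hat y_j$ stops
there. If $j$ does not move, $\hat y_j$ could move only if $X_t$ visits
$y$ before $\sigma_m$. The first such visit lies in the segment of a
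later neighbor $i$. That segment begins at $y_i(t-1)\notin E$, so $X_t$
has already left $E$ and $\hat y_j$ stays where it is. This proves the
claim.

Consequently, if no monotone path has more than $b$ vertices, every
track is correct from round $b$ on.

{\em Monotone paths are short.} Concatenate the segments of the token
that starts at $x$ into a path $Y_x$, and extend it with fresh steps
after time $s'$. Each step of $X_t$ is assigned to at most one token,
on the basis of earlier steps. So, given the ordering, the $Y_x$ are
independent simple random walks from their starting sites. Since this
law does not depend on the ordering, the family $(Y_x)$ is independent
of it.

Let $\Gamma_x$ be the set of sites $y$ with
$r_s-2w\le|y|<r_{s'}+2w$ that $Y_x$ visits before leaving $B(|y|+5w)$.
Suppose two tokens are joined because of a site $y$ at step $t$. By
roundness $|y|\ge r_{t-1}-2w$, and both of their walks have reached $y$
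without leaving $B(r_t+2w)$. So w.o.p.\ our graph is contained in the
intersection graph of the sets $\Gamma_x$, which is independent of the
ordering.

For $y$ in the above range, put $u=|y|-r_s+7w\ge5w$. Then
\begin{equation}
\sum_x\Pr(y\in\Gamma_x)\le Cw\Lambda\,(u^{-1}+a^{1-d}).
\label{hits}
\end{equation}
Indeed, by Lemma~\ref{green}(b) each term is at most
$Cuw/(1+|x-y|)^d$. If $u\ge16w$, then $|x-y|\ge u/2$ for all $x$, and
we use (\ref{tail}). Otherwise the tokens within distance $a$ of $y$
contribute at most $C\Lambda$, and by (\ref{tail}) so do the rest.

By (\ref{visits}), w.o.p.\ each $\Gamma_x$ has at most $Cw^2L^2$ sites
in each of $\ord(\ell)$ shells of unit thickness. Given one such
$\Gamma_x$, the other sets meet it independently. Summing (\ref{hits})
over its sites, the expected number that do is at most
\[ Cw^3L^2\Lambda\,(L+\ell a^{1-d})\le C\Lambda^2L^{d+21}. \]
By the Chernoff bound, w.o.p.\ all degrees in the intersection graph
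are at most $\Delta=C\Lambda^2L^{d+21}$. Such a graph has at most
$m\Delta^b$ directed paths with $b$ vertices, and each is increasing
with probability $1/b!$. For $b=\lceil6\Delta\rceil$ the product is at
most $m(e/6)^b$, which is negligible. So w.o.p.\ $\Lambda^2L^{d+22}$
rounds suffice, and each takes time $\ord(L)$. \qed
\end{proof}

\section{A multiscale relaxation algorithm}
\label{secalg}

An {\em approximation} of level $k$ assigns to each block $(s,s']$ of
that level an $\F_s$-measurable starting set, together with the
sticking points $\tilde\xi_t$, $s<t\le s'$, of the flow from that set.
The first block starts from the empty set. We call the approximation
{\em good} if in every block, at all times $s\le t\le s'$, this flow is
$w$-round and its symmetric difference with $A_t$ is
$(a_k,\Lambda)$-sparse. Once $\ell_k>r_n$ there is only one block, and
the approximation is the true history.

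\subsection{Balancing the colors}

The starting sets of a good approximation need not satisfy condition
(iii) of Proposition~\ref{decay}. However, Lemma~\ref{mart} lets us
measure the imbalance from the $\tilde\xi_t$ alone, and then cancel it.

Let $s>0$ be the start of a block, with starting set $\tilde S$. First
trim this set to
\[ S^\circ=\bigl(\tilde S\cup B(r_s-L^2)\bigr)\cap B(r_s+L^2). \]
Divide each face of $[-1,1]^d$ into equal cubes whose side is a small
constant times $a/r_s$, up to rounding. The cones $V$ over these cubes
partition space, with ties on their boundaries broken by a fixed rule.
Each cone meets the shell $\{x:\bigl||x|-r_s\bigr|\le w+1\}$ in a set
of diameter at most $a$. It also contains at least $cL^3a^{d-1}$ sites
of each of the two layers
\[ B(r_s+L^2+L^3)\setminus B(r_s+L^2),\qquad
   B(r_s-L^2)\setminus B(r_s-L^2-L^3). \]
Let $g_V$ be the patch function of radius $r_s+w$ for the boundary
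sites in $V$, and let $e_V$ be an integer within $1$ of
\begin{equation}
\sum_{t\le s}g_V(\tilde\xi_t)-g_V(S^\circ).
\label{excess}
\end{equation}
If $e_V>0$, add to $S^\circ$ the lexicographically first $e_V$ sites of
$V$ in the outer layer. If $e_V<0$, remove the first $|e_V|$ sites of
$V$ in the inner layer. If there are too few sites, use them all. We
call the result $S$ the {\em balanced set} at time $s$.

This set is $\F_s$-measurable. Each $g_V$ solves a rational linear
system with $\ord(n)$ unknowns, so $S$ can be computed in time
$\ord(L^2)$ with polynomially many processors \cite{csanky}.

\begin{proposition}
There is a constant $K$, depending only on $d$, for which the following
holds w.o.p. If the approximation is good, then the balanced set
satisfies conditions {\rm(i)--(iii)} of Proposition~\ref{decay}.
\label{balance}
\end{proposition}

\begin{proof}
We may assume that (\ref{jls}) holds, which gives (i). Trimming then
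creates no discrepancies, so $D^\circ=A_s\sd S^\circ$ is
$(a,\Lambda)$-sparse. It is also $(a,CL^2a^{d-1})$-sparse, since it
lies in a shell of thickness $2L^2$. Put
$\nu_V=g_V(A_s)-g_V(S^\circ)$. By (\ref{mass}) and Lemma~\ref{mart},
w.o.p.\ for every $V$,
\[ |\nu_V|\le g_V(D^\circ)\le C\min(\Lambda,L^2a^{d-1}),\qquad
   |e_V-\nu_V|\le C\Lambda L^{-5/2}. \]
Since $\Lambda\le L^5a^{d-1}$, we get $|e_V|\le CL^{5/2}a^{d-1}$, so
the layers have enough sites. We also get $|e_V|\le C\Lambda$, which
gives (ii).

For (iii), choose a site $z_V\in V\cap\Sigma_s$ in each cone, and let
$g$ be a patch function of radius at least $r_s+L^2a$. By
(\ref{harnack}), $g=(1+\ord(L^{-2}))\,g(z_V)$ on the part of $V$ within
distance $w+1$ of the sphere of radius $r_s$. Therefore
\[ g(S)-g(S^\circ)=\sum_Vg(z_V)\bigl(e_V+\ord(\Lambda/L^2)\bigr). \]
For $x\in B(r_s+w)$, stopping a walk from $x$ when it leaves this ball
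gives $g(x)=\sum_V(1+\ord(L^{-2}))\,g(z_V)\,g_V(x)$. Summing this over
$D^\circ$ with signs,
\[ g(A_s)-g(S^\circ)=\sum_Vg(z_V)\bigl(\nu_V+\ord(\Lambda/L^2)\bigr).\]
The sites $z_V$ are $(a,C)$-sparse, so $\sum_Vg(z_V)\le C$ by
(\ref{mass}). Subtracting the two equations proves (iii). \qed
\end{proof}

\subsection{Description of the algorithm}

At level $0$, we start each block $(s,s']$ from the ball $B(r_s)$ and
compute its flow as explained below.

To pass from level $k$ to level $k+1$, note that
$\ell_{k+1}=2^{d-1}\ell_k$, so each new block is a union of at most
$2^{d-1}$ old ones. We treat all the new blocks in parallel. For each
new block after the second, we go back to the start $s$ of the {\em
preceding} new block and take the flow from the level-$k$ balanced set
at time $s$. For the first two new blocks, we take the flow from the
empty set at time $0$. In either case we keep only the part of the flow
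that lies in the new block. The preceding block serves to give the
discrepancies time to annihilate.

Each of these flows passes through at most $2^d$ old blocks. We compute
it one old block at a time, using Proposition~\ref{repair} to go from
the old starting set to the current state of the new flow.

We stop at the first level with $\ell_k>r_n$. Finally we check, for all
$t$ at once, that the $t$'th site we have found is the first site of
$X_t$ outside the preceding $t-1$. This property determines the true
history. If it holds we output the sites, and otherwise we report
failure.

\subsection{Analysis of the algorithm}

\begin{proposition}
W.o.p.\ the approximation of level $0$ is good, and a PRAM with
polynomially many processors computes it in time $\ord(L^{11d+21})$.
\label{base}
\end{proposition}

\begin{proof}
By (\ref{jls}) and Lemma~\ref{round}, w.o.p.\ all the flows are
$w$-round. Their discrepancies then lie in $\Sigma_t$, which has at
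most $Cwa_0^{d-1}\le\Lambda$ sites within distance $a_0$ of any point.
So the approximation is good.

To compute it, cut each block into $\ord(\ell_0/w)$ intervals of radial
length about $10w$, the last possibly shorter, and treat these in
order. The interval starting at time $0$ has $\ord(w^d)$ particles,
which we add one at a time. For any other interval $(s,s']$, let $S_t$
be the flow we want, with $S_s$ already known. In the manner of
deferred acceptance \cite{gale}, we repeatedly set
\[ \hat\xi_t\leftarrow\ex_t\bigl(S_s\cup\{\hat\xi_i:s<i<t\}\bigr) \]
for all $t$ at once, starting with no guesses. By (\ref{mono}) and
induction, we always have $\hat\xi_t\in S_t$.

Let $\Gamma_t$ be the set of sites outside $B(r_s-w)$ that $X_t$ visits
before leaving $B(r_{s'}+w)$. Every site that $X_t$ visits before
sticking lies in $S_s$, or is the sticking point of an earlier particle
$i$ and lies in $\Gamma_i\cap\Gamma_t$. So $\hat\xi_t$ is correct one
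round after all its earlier neighbors in the intersection graph are.

By (\ref{visits}), w.o.p.\ $|\Gamma_t|\le Cw^3L^2$. There are at most
$Cwr_s^{d-1}$ particles in the interval, and by Lemma~\ref{green}(b) a
given site belongs to $\Gamma_i$ with probability at most
$Cwr_s^{1-d}$. By the Chernoff bound, w.o.p.\ all degrees are at most
$\Delta=Cw^5L^2\le CL^{17}$. The walks are exchangeable, so the
probability that this degree bound holds and some increasing path has
$b$ vertices is at most $n\Delta^b/b!$. Thus w.o.p.\ $L^{18}$ rounds
suffice, each taking time $\ord(L)$. Since $\ell_0=L^{11d+5}$, the
total time is as stated. \qed
\end{proof}

\noindent{\em Proof of Theorem~\ref{main}.}
First consider the approximations as they would be if every flow were
computed exactly from infinite walks. They do not depend on the random
ordering used in Proposition~\ref{repair}. Level $0$ is good w.o.p.
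Suppose level $k$ is good. By Proposition~\ref{balance}, w.o.p.\ the
balanced sets satisfy the hypotheses of Proposition~\ref{decay}. So
w.o.p.\ each new flow is $w$-round, and its discrepancies are
$(a_k,C\Lambda)$-sparse throughout. A flow from a balanced set advances
a radial distance at least $\ell_{k+1}-1\ge\ell_k$ before reaching the
block we keep, so on that block its discrepancies are
$(a_{k+1},\Lambda)$-sparse. The flow from the empty set has none. Thus
level $k+1$ is good. The parameters $w$ and $\Lambda$ are restored
exactly, so the constants do not grow from level to level. There are
$\ord(L)$ levels, and w.o.p.\ all of them are good.

At the start of each old block, the old starting set and the new flow
both differ from the true cluster by an $(a_k,C\Lambda)$-sparse set,
and hence differ from each other by such a set. So
Proposition~\ref{repair} applies, and w.o.p.\ the algorithm computes
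all these approximations correctly. One random ordering of $B(2r_n)$
serves for all the repairs. Each level takes time
$\ord(\Lambda^2L^{d+23})$, so the total is $\ord(L^{11d+24})$.

It remains to supply the ordering and to deal with the finite input.
W.o.p.\ every set to which we apply $\ex_t$ along a track or in
Proposition~\ref{base} lies in $B(2r_n)$. From any site, the mean time
to leave this ball is at most $Cn^{2/d}$, so w.o.p.\ every walk leaves
it within $T/2$ steps. We therefore use only the first $T/2$ steps of
each path, and in the analysis extend them to infinite walks
independently of the input. The signs of the remaining $nT/2$ steps are
independent fair bits. We use them to give each site of $B(2r_n)$ a key
of $L^2$ bits. W.o.p.\ the keys are distinct, and their order is then
uniform.

The algorithm is now deterministic. Every iteration runs for a
prescribed number of rounds, and we report failure if an exit that we
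need is not found. The time bound thus holds on every input, and the
final check ensures that any output is correct. \qed

\section{Using fewer processors}
\label{secwork}

So far we have asked only that the number of processors be polynomial.
We now bound the {\em work}, that is, the total number of arithmetic
and logical operations. We write $\sord$ to hide powers of $\log n$.
The input has size $\sord(n^{1+2/d})$.

\begin{proposition}
There is a randomized PRAM algorithm with polylogarithmic running time
and work $\sord(n^{1+2/d}+n^{2-1/d})$ that either outputs
$\xi_1,\ldots,\xi_n$ or reports failure. On random walks it fails with
negligible probability.
\label{work}
\end{proposition}

\begin{proof}
We implement the same algorithm, and report failure if it exceeds the
bounds below. Using prefix sums, reduce each walk $X_t$ to the ordered
list of sites outside $B(r_t-12w)$ that it visits until it leaves
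$B(r_t+12w)$. This takes work $\sord(n^{1+2/d})$, as does the final
check. By (\ref{visits}), w.o.p.\ the lists have polylogarithmic
length. By roundness and (\ref{sandwich}), they determine every exit
that we need. A round of Proposition~\ref{base} now takes work nearly
linear in the number of its particles.

In a round of Proposition~\ref{repair}, we test membership in $E^j_t$
using the arrival times of the known flow and a sorted table of the
previous tracks. For each token $j$, list the pairs $(t,y)$, with $y$
on the list of $X_t$, for which (\ref{rule}) would move $y$ at step
$t$. Link each pair to the first later pair whose site is its
destination. Sorting and pointer jumping then find the track with work
$\sord(s'-s)$. There are $\sord(n^{1-1/d})$ tokens, since they lie in
$\Sigma_s$, and each old block is used at most twice per level. So all
the rounds together take work $\sord(n^{2-1/d})$.

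To balance a set, let $\mu$ be the counting measure of the sites
$\tilde\xi_t$, $t\le s$, minus the indicator of $S^\circ$, and put
$f=G_{r_s+w}\,\mu$. Then (\ref{excess}) is $1/(2d)$ times the sum of
$f(y)$ over the edges from a site $y\in B(r_s+w)$ to a boundary site in
$V$. So all the $e_V$ come from one discrete Poisson equation, solved
to inverse polynomial accuracy. Its matrix is sparse, positive definite
and diagonally dominant, with nonpositive off-diagonal entries and
polynomial condition number. Peng and Spielman
\cite[Theorem~1.2]{peng} solve such systems with probability at least
$1/2$ in polylogarithmic time and nearly linear work. We run $L^2$
copies and keep the solution with the smallest residual. The random
bits of the solver can be included in $\F_0$, which leaves the analysis
unchanged. There are $\ord(n^{1/d})$ blocks and intervals per level, so
solving these systems and writing out the starting sets takes work
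$\sord(n^{1+1/d})$. \qed
\end{proof}

For $d\le3$ the first term dominates. Sharing the work among $p$
processors \cite{brent} gives the following.

\begin{corollary}
For $d=2$ or $3$, a randomized PRAM with $p$ processors predicts
internal DLA from its paths in average time $\sord(n^{1+2/d}/p+1)$.
\end{corollary}

Up to logarithmic factors, this is a linear speedup over explicit
simulation until there is one processor for each step of each walk. By
comparison, the bound $\ord((n/p+\log p)\,n^{2/d})$ of Ref.~\cite{mm}
stops improving at $p=n$, and applies only to generating a random
cluster.

\section{Conclusion}
\label{secconc}

Although predicting internal DLA is $\CC$-complete, we have shown that
on random paths its entire history can be found in polylogarithmic
parallel time, in every fixed dimension $d\ge2$. The reason is that the
cluster remembers its past in two ways that can be handled separately.
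Its large-scale memory is carried by harmonic sums, which can be
estimated from an approximate history. Its small-scale memory is
carried by discrepancies, and when these are dense enough to interact
often, they are also dense enough to annihilate.

We have not tried to optimize the power of the logarithm, and our
parameters are far too large for practical use. Our algorithm also
differs from the pebble and hole relaxation of Moore and Machta, and we
have not determined how many sweeps that simpler procedure needs.
Another question we leave open is whether nearly linear work is
possible for $d\ge4$.

\appendix
\section{Random walk in a ball}

Here we prove Lemma~\ref{green}. Let $Y_i$ be a walk from
$x\in B(\rho)$, and let $\eta$ be the time at which it leaves
$B(\rho)$. Choose a unit vector $v$ with $x\cdot v=|x|$, and put
$U_i=\rho+1-Y_i\cdot v$. This is a martingale that starts at
$\delta(x)$ and is positive through time $\eta$. Its increments are at
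most $1$ in absolute value and have variance $1/d$.

For (a) we may assume that $m\ge\delta(x)$. Let $\eta'$ be the minimum
of $\eta$ and the first time that $U_i\ge m$. Optional stopping gives
\[ \Pr(U_{\eta'}\ge m)\le\delta(x)/m,\qquad
   \E\eta'\le d\,\E U_{\eta'}^2\le d(m+1)\delta(x). \]
By Doob's inequality, the walk reaches distance $m$ from $x$ by time
$\eta'$ with probability at most $\E\eta'/m^2\le2d\,\delta(x)/m$.
Adding the two probabilities proves (a).

For (b), let $\psi(u)=u(2M-u)$ for $u\le M$ and $\psi(u)=M^2$ for
$u>M$. Since $\psi$ is concave, $\psi(U_i)$ stopped at $\eta$ is a
nonnegative supermartingale. Its drift is $-1/d$ whenever $i<\eta$ and
$U_i\le M-1$, so the expected number of such times is at most
$2dM\delta(x)$. Apply this to a walk from $y$, with $m=|x-y|$ and
$M=\delta(y)+2m+1$, to get
\[ \sum_{|z-y|\le2m}G_\rho(y,z)\le C\delta(y)\,(\delta(y)+m). \]

The function $G_\rho(\cdot,y)=G_\rho(y,\cdot)$, extended by zero, is
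nonnegative and subharmonic away from $y$. A walk from the center of a
ball of radius $u$ leaves it at any given site with probability at most
$Cu^{1-d}$ \cite[Lemma~1.7.4]{lawler}. Averaging over radii $u$ between
$m/4$ and $m/2$ about $x$, we obtain
\begin{equation}
G_\rho(x,y)\le C\delta(y)\,(\delta(y)+m)/(1+m)^d.
\label{onesided}
\end{equation}
For bounded $m$ this follows directly from the preceding display.

If $m\le4\delta(x)$, then $\delta(y)+m\le9\delta(x)$ and we are done.
Otherwise $m>4$ and $\delta(y)\le2m$. A walk from $x$ must reach
distance $m/2$ from $x$ before it can visit $y$. By (a), it does so
inside $B(\rho)$ with probability at most $C\delta(x)/m$. It is then at
a site $z$ with $m/4\le|z-y|\le2m$, where (\ref{onesided}) gives
$G_\rho(z,y)\le C\delta(y)m^{1-d}$. Multiplying these bounds proves
(b). \qed

\end{document}
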